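\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\av}{\mathrm{av}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\Maz}{\mathrm{Maz}}

\newtheorem{claim}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Fremlin's problem DU at $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

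\begin{document}

\begin{abstract}
We study Fremlin's problem DU. It asks for which cardinals $\ka$ every hereditary family that contains half of each finite subset of $\ka$ must contain all finite subsets of some infinite set. Starting from a huge cardinal, we show that $\aleph_2$ can have this property, both under the Continuum Hypothesis and with $\mf c=\aleph_2$. The result follows from a theorem about arbitrary seminorms, which applies to the double successor of any regular cardinal. In our models Mazur's Lemma holds with equal coefficients for weakly null families of size $\aleph_2$, and every such family contains a Ces\`aro null sequence.
\end{abstract}

\maketitle

\section{Introduction}

Pt\'ak's Lemma and Mazur's Lemma produce small convex combinations, and Schreier's classical example shows that their coefficients cannot always be taken equal. Borodulin-Nadzieja and Farkas (\cite[Section 7]{BF}) proved that the coefficients can still be prescribed to a large extent. They can be taken proportional to the atoms of any fixed measure on $\om$ which has infinite total mass and whose atoms tend to $0$. This necessarily leaves out the counting measure. Fremlin's problem DU (\cite{DU}) asks whether that exception disappears when $\om$ is replaced by a larger set.

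A hereditary family $\mc F$ of finite subsets of $\ka$ is \emph{$\eps$-filling} if every finite $s\subseteq\ka$ has a subset $F\in\mc F$ with $|F|\geq\eps|s|$. A set $A$ is \emph{homogeneous} for $\mc F$ if all its finite subsets belong to $\mc F$. Fremlin writes $P(\ka,\lam)$ for the statement that every $1/2$-filling family on $\ka$ has a homogeneous set of size $\lam$, and he asks for which cardinals it is true.

The positive results known so far need either definability or very large $\ka$. Dodos and Kanellopoulos (\cite{DK}) found perfect homogeneous sets for all $C$-measurable filling families on the Cantor set. An $\om$-Erd\H{o}s cardinal satisfies $P(\ka,\om)$ almost by definition, and Fremlin (\cite[Corollary 6D]{DU}) obtained the consistency of $P(\mf c,\om)$ from large cardinals. D\v{z}amonja (\cite{Dz}, see also \cite{DP03}) raised the question whether a cardinal with a property of this kind must be large. On the other hand, several close relatives of $P(\ka,\om)$ fail outright for small $\ka$. There are compact hereditary families on $\mf c$ of any prescribed sublinear density (\cite[Proposition 4B]{DU}), and a measure-theoretic version of the problem has a counterexample on $[0,1]$ (\cite{APR}). Lopez-Abad and Todorcevic (\cite{LT}) constructed, for each $n$, a normalized weakly null family of size $\aleph_n$ with no infinite unconditional subsequence. As far as we know, $P(\ka,\om)$ was not known to be consistent for any $\ka<\aleph_\om$.

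\medskip
In this article we prove that \emph{if the existence of a huge cardinal is consistent, then so is $P(\aleph_2,\om)$}. The main result, Theorem \ref{main}, is more general. Given a regular $\lam$ below a huge cardinal, it provides a model of the following statement: if all arithmetic means of a family of $\lam^{++}$ vectors in a normed space have norm at least $\eps$, then the same is true of all convex combinations of some $\lam$ of these vectors.

Sections \ref{filling} and \ref{collapses} collect what we need about filling families and about forcing. The forcing is a variant of known constructions. The use of a huge embedding with a master condition for the Silver collapse goes back to Kunen (\cite{Kunen}). We replace his iteration by a product of Silver collapses, following an idea of Shioya (see e.g.\ \cite{Shioya}). The strategy of reflecting a colouring property from $\aleph_2$ to $\aleph_1$ along such an embedding is due to Foreman and Laver (\cite{FL}).

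Section \ref{rows} contains the combinatorial core, which is a theorem of ZFC. Arrange many isomorphic copies of a set $X$ as the rows of a matrix. If each column admits a small convex combination, then $X$ splits into few pieces, each with strictly larger arithmetic means than the ambient set. In Section \ref{mainsec} we choose an ambient set that cannot be split in this way, and we use the huge embedding to obtain the copies.

In Section \ref{mazur} we apply the result to Banach spaces. Consistently, (a) every weakly null family of size $\aleph_2$ contains a Ces\`aro null sequence, and (b) every weakly compact set of size at least $\aleph_2$ contains a Ces\`aro convergent sequence of distinct points.

In Section \ref{random} we add random reals. We obtain $P(\mf c,\om)$ together with $\mf c=\aleph_2$, and we show that $P(\aleph_3,\aleph_1)$ is independent of ZFC, again assuming the consistency of a huge cardinal. We do not know whether $P(\aleph_2,\om)$ can fail, or whether its consistency requires large cardinals. Our method does not apply to families on $\aleph_1$.

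\section{Basics of filling families}\label{filling}

The constant $1/2$ in the definition of $P(\ka,\lam)$ can be replaced by any $\eps\in(0,1)$. Indeed, if $\mc F$ is $\eps$-filling, then the unions of $r$ members of $\mc F$ form a $(1-(1-\eps)^r)$-filling family. By compactness, a homogeneous set for this family is a union of $r$ homogeneous sets for $\mc F$. We will use this without further mention.

All vector spaces are real. For a set $\Gamma$, let $c_{00}(\Gamma)$ be the space of finitely supported functions on $\Gamma$, with unit vectors $e_\al$, and let $\one_s=\sum_{\al\in s}e_\al$. For $A\subseteq\Gamma$, let $\mf M(A)\subseteq c_{00}(\Gamma)$ be the set of finitely supported probability measures on $A$. Given a seminorm $\Phi$ on $c_{00}(\Gamma)$, put
\begin{align*}
\av_\Phi(A)&=\inf\big\{\Phi(\one_s)/|s|\colon s\subseteq A\text{ is finite and nonempty}\big\},\\
\co_\Phi(A)&=\inf\big\{\Phi(w)\colon w\in\mf M(A)\big\},
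\end{align*}
where $\inf\emptyset=\infty$. Clearly $\co_\Phi(A)\leq\av_\Phi(A)$, and both numbers can only increase when $A$ is replaced by a subset.

A hereditary family $\mc F\subseteq[\Gamma]^{<\om}$ induces the seminorm
\[\Phi_{\mc F}(x)=\sup\bigg\{\sum_{\al\in F}|x_\al|\colon F\in\mc F\bigg\},\]
and we abbreviate $\av_{\Phi_{\mc F}}$ and $\co_{\Phi_{\mc F}}$ to $\av_{\mc F}$ and $\co_{\mc F}$. Thus $\mc F$ is $\eps$-filling iff $\av_{\mc F}(\Gamma)\geq\eps$.

\begin{thm}[Pt\'ak's Lemma, \cite{Ptak}]\label{ptak}
If $\mc F$ is hereditary, $A$ is infinite, and $\co_{\mc F}(A)>0$, then $A$ has an infinite homogeneous subset.
\end{thm}

\begin{exa}
The Schreier family $\mc S=\{F\subseteq\om\colon |F|\leq\min F+1\}\cup\{\emptyset\}$ is $1/2$-filling and has no infinite homogeneous set. Hence $\av_{\mc S}(\om)\geq1/2$, while $\co_{\mc S}(A)=0$ for every infinite $A$.
\end{exa}

We will also need a well-known uncountable version of Pt\'ak's Lemma (see \cite{BMR} for a discussion). A cardinal $\lam$ is a \emph{precaliber of measure algebras} if among any $\lam$ sets of positive measure in a finite measure space there are $\lam$ sets all of whose finite intersections have positive measure.

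\begin{fact}\label{ptak2}
Let $\lam$ be a precaliber of measure algebras. If $\mc F$ is hereditary, $|A|=\lam$, and $\co_{\mc F}(A)>0$, then $A$ has a homogeneous subset of size $\lam$.
\end{fact}
\begin{proof}
Let $K$ be the closure of $\mc F$ in $2^\Gamma$, and let $U_\al=\{F\in K\colon\al\in F\}$. Every convex combination of the functions $\chi_{U_\al}$, $\al\in A$, has norm at least $\co_{\mc F}(A)$ in $C(K)$. By the Hahn--Banach theorem, there is a signed Radon measure $\nu$ on $K$ with $|\nu|(U_\al)>0$ for all $\al\in A$. Hence $\lam$ of the sets $U_\al$ have the finite intersection property. If $s$ is finite and $\bigcap_{\al\in s}U_\al\neq\emptyset$, then this open set meets $\mc F$, so $s\in\mc F$.
\end{proof}

For infinite cardinals $\lam\leq\ka$, let $\Maz(\ka,\lam)$ be the following statement:
\begin{center}
\emph{for every seminorm $\Phi$ on $c_{00}(\ka)$ there is $A\in[\ka]^\lam$ with $\co_\Phi(A)\geq\av_\Phi(\ka)$.}
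\end{center}
Applying it to $\Phi_{\mc F}$ gives the next corollary.

\begin{cor}\label{MP}
If $\lam=\om$ or $\lam$ is a precaliber of measure algebras, then $\Maz(\ka,\lam)$ implies $P(\ka,\lam)$.
\end{cor}

\section{Basics of huge cardinals and Silver collapses}\label{collapses}

In this section and in Section \ref{mainsec}, $\lam$ is an infinite regular cardinal and $\ka>\lam$ is huge. So there is an elementary embedding $j\colon V\to M$ with critical point $\ka$ such that the transitive class $M$ is closed under $\theta$-sequences, where $\theta=j(\ka)$. Then $V_{\theta+1}\subseteq M$, and both $\ka$ and $\theta$ are Mahlo. Let $I$ be the set of strongly inaccessible cardinals of $V$ in the interval $(\lam,\theta]$. The symbol $V_\ga$ always refers to the ground model.

We use three standard facts about forcing (see \cite{Cummings}).
\begin{itemize}
\item[(F1)] Let $\pi\colon\mbb A\to\mbb B$ be a \emph{projection}. This means that $\pi$ preserves the order and the top element, and whenever $b\leq\pi(p)$ there is $p'\leq p$ with $\pi(p')\leq b$. If $K$ is $\mbb B$-generic over $V$ and $\hat G$ is $\pi^{-1}[K]$-generic over $V[K]$, then $\hat G$ is $\mbb A$-generic over $V$ and $\pi[\hat G]$ generates $K$.
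\item[(F2)] If $G$ is $\mbb P$-generic over $V$, $\hat G$ is $j(\mbb P)$-generic over $M$, and $j[G]\subseteq\hat G$, then $j$ extends to an elementary embedding $V[G]\to M[\hat G]$.
\item[(F3)] If $\mbb A\in M$ is $\theta$-cc in $V$ and $\hat G$ is $\mbb A$-generic over $V$, then $M[\hat G]$ is closed under $\theta$-sequences in $V[\hat G]$.
\end{itemize}

For $\ga\in I$, let $\mbb P(\ga)$ consist of all functions $p$ with the following properties:
\begin{itemize}
\item[(a)] $\dom(p)$ is a set of triples $(\al,\be,\xi)$ such that $\al\in I\cup\{\lam\}$, $\be\in I$, and $\xi<\al<\be<\ga$; moreover, $p(\al,\be,\xi)\in V_\be$;
\item[(b)] fewer than $\lam$ ordinals $\al$ occur as first coordinates;
\item[(c)] for each $\al$, at most $\al$ triples in $\dom(p)$ begin with $\al$, and their third coordinates are bounded below $\al$.
\end{itemize}
The order is reverse inclusion. Two conditions are compatible iff they agree on their common domain, and the union of fewer than $\lam$ pairwise compatible conditions is a condition. Write $p\rest z$ for the restriction of $p$ to the triples with $\be<z$. By (b) and (c),
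\begin{equation}\label{small}
p\rest z\in\mbb P(z)\subseteq V_z\quad\text{for every }z\in I.
\end{equation}

\begin{fact}\label{delta}
Let $\ga\in I$ be Mahlo, let $T\subseteq I\cap\ga$ be stationary, and let $p_z\in\mbb P(\ga)$ for $z\in T$. Then the conditions $p_z$ are pairwise compatible on a stationary subset of $T$. In particular, $\mbb P(\ga)$ is $\ga$-cc. Also, it forces $\ga=\lam^+=2^\lam$.
\end{fact}
\begin{proof}
By \eqref{small} and Fodor's Lemma, $p_z\rest z$ is constant on a stationary set. Intersect this set with the club of those $z$ such that $p_{z'}=p_{z'}\rest z$ for all $z'\in T\cap z$. If $z'<z$ belong to the intersection, then $p_{z'}$ lives below $z$ and extends $p_z\rest z$. So $p_{z'}$ and $p_z$ are compatible.

For each $\be\in I\cap\ga$, the triples $(\lam,\be,\xi)$ add a map from $\lam$ onto $V_\be$. The rest follows because $\mbb P(\ga)$ is ${<}\lam$-closed, $\ga$-cc, and of size $\ga$.
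\end{proof}

Let $\mbb P=\mbb P(\ka)$. Then $j(\mbb P)=\mbb P(\theta)$, and $j(p)=p$ for $p\in\mbb P$. Let $G$ be $\mbb P$-generic over $V$. The members of $I$ above $\ka$ stay inaccessible in $V[G]$, and $\theta$ stays Mahlo.

In $V[G]$, let $\mbb Q$ be the \emph{Silver collapse}. Its conditions are the functions $q$ such that $\dom(q)$ is a set of at most $\ka$ pairs $(\be,\xi)$ with $\be\in I$ and $\xi<\ka<\be<\theta$, the second coordinates of these pairs are bounded below $\ka$, and $q(\be,\xi)<\be$. Again the order is reverse inclusion. The union of fewer than $\ka$ pairwise compatible conditions is a condition. The proof of Fact \ref{delta} shows that its statement on compatibility holds for $\mbb Q$ as well, with $\ga=\theta$ and $T\subseteq I\cap(\ka,\theta)$. Thus $\mbb Q$ is ${<}\ka$-closed and $\theta$-cc, and it forces $\theta=\ka^+$.

Let $H$ be $\mbb Q$-generic over $V[G]$, and let $W=V[G][H]$. In $W$ the cardinals up to $\lam$ are preserved, $\ka=\lam^+=2^\lam$, and $\theta=\lam^{++}$.

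\medskip
For $p\in\mbb P(\theta)$, let $\dot q_p$ be a $\mbb P$-name for the following member of $\mbb Q$. Its domain is $\{(\be,\xi)\colon(\ka,\be,\xi)\in\dom(p)\}$. Its value at $(\be,\xi)$ is the interpretation of $p(\ka,\be,\xi)$, provided that this is a $\mbb P$-name whose interpretation is an ordinal below $\be$. Otherwise the value is $0$.

\begin{prop}\label{projection}
The map $\pi(p)=(p\rest\ka,\dot q_p)$ is a projection from $\mbb P(\theta)$ to $\mbb P*\dot{\mbb Q}$.
\end{prop}
\begin{proof}
Only the last requirement needs an argument. Let $(p',\dot q)\leq\pi(p)$. Since $\mbb P$ is $\ka$-cc and of size $\ka$, there is $D\in V$ which has the form required of the domain of a condition in $\mbb Q$ and is such that $p'\Vdash\dom(\dot q)\subseteq D$.

Suppose that $(\be,\xi)\in D$ and $(\ka,\be,\xi)\notin\dom(p)$. Choose a $\mbb P$-name $\tau_{\be,\xi}$ for an ordinal below $\be$ which $p'$ forces to equal $\dot q(\be,\xi)$ whenever the latter is defined. As $\be$ is inaccessible and $\be>\ka$, we can take $\tau_{\be,\xi}\in V_\be$. Let $p''$ be $p\cup p'$ together with all assignments $(\ka,\be,\xi)\mapsto\tau_{\be,\xi}$. Then $p''\in\mbb P(\theta)$, $p''\leq p$, and $p''\rest\ka=p'$. Since $p'$ forces $\dot q_p\subseteq\dot q$, it also forces $\dot q\subseteq\dot q_{p''}$.
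\end{proof}

In $W$, consider the quotient
\[\mbb R^*=\big\{p\in\mbb P(\theta)\colon p\rest\ka\in G\text{ and }\dot q_p^{\,G}\in H\big\}.\]
Both $p\mapsto p\rest\ka$ and $p\mapsto\dot q_p^{\,G}$ preserve unions, and the filters $G$ and $H$ are closed under finite unions. Therefore:

\begin{fact}\label{quotient}
If finitely many members of $\mbb R^*$ pairwise agree on their common domains, then their union belongs to $\mbb R^*$.
\end{fact}

\begin{fact}\label{master}
Let $\hat G$ be $\mbb R^*$-generic over $W$. Then $W[\hat G]=V[\hat G]$, the embedding $j$ extends to $j\colon V[G]\to M[\hat G]$, and $M[\hat G]$ is closed under $\theta$-sequences in $V[\hat G]$. Moreover, $q^*=\bigcup j[H]$ belongs to $j(\mbb Q)$.
\end{fact}
\begin{proof}
By Proposition \ref{projection} and (F1), $\hat G$ is $\mbb P(\theta)$-generic over $V$, it determines $G*H$, and $j[G]=G\subseteq\hat G$. So (F2) and (F3) apply. In particular, $j[H]\in M[\hat G]$.

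The set $j[H]$ is a directed subset of $j(\mbb Q)$ of size at most $\theta$, so $q^*$ is a function of size at most $\theta=j(\ka)$. If the second coordinates occurring in $q\in H$ are below $\delta<\ka$, then those occurring in $j(q)$ are below $j(\delta)=\delta$. Hence all second coordinates occurring in $q^*$ are below $\ka<j(\ka)$.
\end{proof}

\section{Sets with many copies}\label{rows}

Let $\lam$ be an infinite cardinal, $a$ a real number, $X$ a set, and $\psi\colon[X]^{<\om}\to[0,\infty)$. We say that $(X,\psi)$ is \emph{$(a,\lam)$-decomposable} if there is a function $c\colon X\to\lam\times\om$ such that
\[\psi(s)\geq(a+2^{-m})|s|\quad\text{whenever $s$ is finite and $c$ is constantly $(\xi,m)$ on $s$.}\]
We call such a $c$ a \emph{decomposition}. Equivalently, $X$ is a union of at most $\lam$ sets, on each of which the infimum of $\psi(s)/|s|$ is strictly greater than $a$. When a seminorm $\Phi$ is given, decomposability of a set $X$ refers to $\psi(s)=\Phi(\one_s)$.

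Whether $c$ is a decomposition depends only on its finite restrictions, and it is absolute. This has the following consequence.

\begin{fact}\label{closed}
Let $\ka$ be regular and $|X|\leq\ka$. If a condition of a ${<}\ka$-closed forcing forces that $(X,\psi)$ is $(a,\lam)$-decomposable, then it is $(a,\lam)$-decomposable in the ground model.
\end{fact}
\begin{proof}
Build a decreasing sequence of conditions, of length at most $\ka$, which decides the values of a decomposition one at a time. Any finitely many of the resulting values are forced by a single condition. So these values form a decomposition.
\end{proof}

In the next theorem, think of $\phi_i(x)$ as the entry in row $i$ and column $x$ of a matrix.

\begin{thm}\label{matrix}
Let $\Phi$ be a seminorm on $c_{00}(\Gamma)$, and let $S\subseteq\Gamma$ satisfy $\av_\Phi(S)\geq a$. Let $\phi_i\colon X\to S$, $i<\lam$, be injections with pairwise disjoint ranges. Assume that
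\begin{itemize}
\item[(i)] $\Phi(\one_{\phi_i[s]})=\psi(s)$ for all $i<\lam$ and all finite $s\subseteq X$;
\item[(ii)] $\co_\Phi(\{\phi_i(x)\colon i<\lam\})<a$ for every $x\in X$.
\end{itemize}
Then $(X,\psi)$ is $(a,\lam)$-decomposable.
\end{thm}
\begin{proof}
For $w\in\mf M(\lam)$ with rational values and for a rational $b<a$, let
\[X_{w,b}=\bigg\{x\in X\colon\Phi\bigg(\sum_i w_ie_{\phi_i(x)}\bigg)\leq b\bigg\}.\]
There are $\lam$ such sets. They cover $X$ by (ii), because a seminorm is continuous on finite-dimensional subspaces.

Fix $w$ and $b$. Let $J$ be the support of $w$, and let $n=|J|$. Given a nonempty finite $s\subseteq X_{w,b}$, put $t=\bigcup_{i\in J}\phi_i[s]$. Then $t\subseteq S$ and $|t|=n|s|$. We split $\one_t$ into a part made of rows and a part made of columns:
\[\one_t=\sum_{i\in J}(1-w_i)\one_{\phi_i[s]}+\sum_{x\in s}\sum_{i\in J}w_ie_{\phi_i(x)}.\]
The coefficients $1-w_i$ are nonnegative and add up to $n-1$. Hence, by (i),
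\[an|s|\leq\Phi(\one_t)\leq(n-1)\psi(s)+b|s|.\]
If $n=1$ this is impossible, so $X_{w,b}$ is empty. If $n>1$, then
\[\frac{\psi(s)}{|s|}\geq a+\frac{a-b}{n-1}.\]
The right-hand side is greater than $a$ and does not depend on $s$.
\end{proof}

\begin{rem}
Suppose that $\av_\Phi(S)\geq a$ and that $\co_\Phi(A)<a$ for all $A\in[S]^\lam$. For $\mu\geq\lam$ there are at most $2^\mu$ isomorphism types of pairs $(X,\psi)$ with $|X|\leq\mu$. So by Theorem \ref{matrix}, a disjoint family of subsets of $S$ which have size at most $\mu$ and are not $(a,\lam)$-decomposable has at most $2^\mu$ members. This argument needs $\lam$ sets of the same isomorphism type, so we must reflect indecomposability to sets of a \emph{fixed} small size. This is the role of the huge cardinal.
\end{rem}

\section{Seminorms on double successors}\label{mainsec}

\begin{thm}\label{main}
Let $\lam$ be an infinite regular cardinal below a huge cardinal. Then there is a ${<}\lam$-closed forcing extension in which $2^\lam=\lam^+$ and $\Maz(\lam^{++},\lam)$ holds.
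\end{thm}
\begin{proof}
We use the notation of Section \ref{collapses} and show that $\Maz(\theta,\lam)$ holds in $W=V[G][H]$. Suppose not. Then in $W$ there is a seminorm $\Phi$ on $c_{00}(\theta)$ such that
\begin{equation}\label{counter}
\co_\Phi(A)<\av_\Phi(\theta)\quad\text{for every }A\in[\theta]^\lam.
\end{equation}

\smallskip
We first work in $W$ and choose a set $S\subseteq\theta$. Fix a large regular $\chi$. We have $\ka^\om=\ka$, and $|V_\ga|\leq\ka$ for $\ga<\theta$. So there is a continuous increasing chain $(N_\ga)_{\ga<\theta}$ of elementary submodels of $H(\chi)$, each of size $\ka$, such that $\Phi,\mbb R^*,\lam,\theta\in N_0$, and $N_{\ga+1}$ contains all members of $V_\ga$ and all $\om$-sequences from $N_\ga$.

The set $I\cap\theta$ is still stationary in $W$, because $\mbb P*\dot{\mbb Q}$ is $\theta$-cc. Hence there is $y\in I$ with $\ka<y<\theta$ and $N_y\cap\theta=y$. Put $N=N_y$. Then $V_y\subseteq N$. The ordinal $y$ is regular in $V[G]$ and $\mbb Q$ adds no $\om$-sequences, so $y$ has uncountable cofinality in $W$. Therefore $N$ is closed under $\om$-sequences. Let
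\begin{equation}\label{value}
a=\sup\big\{\av_\Phi(A)\colon A\in N\text{ and }y\in A\subseteq\theta\big\}.
\end{equation}
Then $\av_\Phi(\theta)\leq a\leq\Phi(e_y)<\infty$. Take a sequence of sets approaching this supremum, and let $S$ be its intersection. Then
\[S\in N,\qquad y\in S,\qquad\av_\Phi(S)=a.\]
In particular, $a\in N$. From now on, ``decomposable'' means $(a,\lam)$-decomposable.

\begin{claim}\label{stable}
For every $\nu<\theta$, the quotient $\mbb R^*$ forces over $W$ that $S\setminus\nu$ is not decomposable.
\end{claim}
\begin{proof}[Proof of the claim]
Suppose that some $r\in\mbb R^*$ forces that $\dot c$ is a decomposition of $S\setminus\nu$. For each $z\in S\setminus\nu$, choose $r_z\leq r$ and $c_z\in\lam\times\om$ with $r_z\Vdash\dot c(z)=c_z$. The sequence $(r_z,c_z)_{z\in S\setminus\nu}$ has the following property:
\begin{itemize}
\item[$(*)$] if $s\subseteq S\setminus\nu$ is finite, $c_z=(\xi,m)$ for all $z\in s$, and $\{r_z\colon z\in s\}$ has a lower bound in $\mbb R^*$, then $\Phi(\one_s)\geq(a+2^{-m})|s|$.
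\end{itemize}
By elementarity, there are an ordinal $\nu<\theta$ and a sequence with property $(*)$ which both belong to $N$. We work with these. Then $\nu<y$, so $y\in S\setminus\nu$.

Let $\bar r=r_y\rest y$, and let $(\xi,m)=c_y$. Since $y\in I$, \eqref{small} gives $\bar r\in V_y\subseteq N$. Also $(\xi,m)\in N$. Hence $N$ contains the set $A$ of all $z\in S\setminus\nu$ such that
\[c_z=(\xi,m),\qquad r_z\rest z=\bar r,\qquad\text{and }r_{z'}\rest z=r_{z'}\text{ for all }z'\in(S\setminus\nu)\cap z.\]
We have $y\in A$. Indeed, if $z'\in(S\setminus\nu)\cap y$, then $r_{z'}\in N$. So the least $\zeta<\theta$ with $r_{z'}\rest\zeta=r_{z'}$ belongs to $N\cap\theta=y$.

If $z'<z$ are in $A$, then $r_{z'}$ lives below $z$ and extends $\bar r=r_z\rest z$. So $r_{z'}$ and $r_z$ agree on their common domain. By Fact \ref{quotient} and $(*)$, we get $\av_\Phi(A)\geq a+2^{-m}$. This contradicts \eqref{value}.
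\end{proof}

Now we work in $V[G]$, which has the same reals as $W$. Choose $\mbb Q$-names $\dot\Phi$ and $\dot S$ for $\Phi$ and $S$. By \eqref{counter}, there is $q_0\in H$ forcing that
\begin{quote}
$\dot\Phi$ is a seminorm on $c_{00}(\theta)$, $\dot S\subseteq\theta$, $\av_{\dot\Phi}(\dot S)\geq a$, and $\co_{\dot\Phi}(A)<a$ for every $A\in[\theta]^\lam$.
\end{quote}
A \emph{block} is a triple $(q,X,\psi)\in V[G]$ such that $q\leq q_0$, $X\subseteq\theta$, $|X|\leq\ka$, $\psi\colon[X]^{<\om}\to[0,\infty)$, and
\[q\Vdash\text{``}X\subseteq\dot S\text{, and }\dot\Phi(\one_s)=\psi(s)\text{ for all finite }s\subseteq X\text{''}.\]

\begin{claim}\label{blocks}
In $V[G]$ there is $\nu<\theta$ such that $(X,\psi)$ is decomposable for every block $(q,X,\psi)$ with $X\cap\nu=\emptyset$.
\end{claim}
\begin{proof}[Proof of the claim]
Otherwise, for each $z\in I\cap(\ka,\theta)$ choose a block $(q_z,X_z,\psi_z)$ such that $X_z\cap z=\emptyset$ and $(X_z,\psi_z)$ is not decomposable. There are at most $2^\ka<\theta$ isomorphism types of pairs $(X_z,\psi_z)$, so the type is constant on a stationary set. By Fact \ref{delta} for $\mbb Q$, the conditions $q_z$ are pairwise compatible on a smaller stationary set. Each $X_z$ is bounded in $\theta$, so we can choose from this set $z_i$, $i<\lam$, such that the sets $X_{z_i}$ are pairwise disjoint.

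Since $\lam<\ka$, the union $q=\bigcup_{i<\lam}q_{z_i}$ is a condition. Let $(X,\psi)=(X_{z_0},\psi_{z_0})$, and let $\phi_i$ be an isomorphism from $(X,\psi)$ onto $(X_{z_i},\psi_{z_i})$. Then $q$ forces that $\dot\Phi$, $\dot S$, and $(\phi_i)_{i<\lam}$ satisfy the assumptions of Theorem \ref{matrix}. Condition (i) holds by the definition of a block. Condition (ii) holds because $q\leq q_0$ and each column has size $\lam$. Thus $q$ forces that $(X,\psi)$ is decomposable. By Fact \ref{closed}, it is decomposable in $V[G]$, a contradiction.
\end{proof}

Fix $\nu$ as in Claim \ref{blocks}. Let $\hat G$ be $\mbb R^*$-generic over $W$, and let $j\colon V[G]\to M[\hat G]$ and $q^*$ be as in Fact \ref{master}. The embedding $j$ fixes $\lam$ and every real of $V[G]$. By elementarity, the conclusion of Claim \ref{blocks} holds in $M[\hat G]$ for the bound $j(\nu)$, the same $a$ and $\lam$, and blocks defined from $j(\mbb Q)$, $j(q_0)$, $j(\dot\Phi)$, and $j(\dot S)$. These blocks may have size $j(\ka)=\theta$.

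Put
\[X=j[S\setminus\nu],\qquad\psi(j[s])=\Phi(\one_s)\quad\text{for finite }s\subseteq S\setminus\nu.\]
By the closure of $M[\hat G]$, both $X$ and $\psi$ belong to $M[\hat G]$, and $|X|\leq\theta$ there. Also $X\subseteq j(\theta)\setminus j(\nu)$ and $q^*\leq j(q_0)$.

Let $s\subseteq S\setminus\nu$ be finite, and let $b=\Phi(\one_s)\in V[G]$. Some $q\in H$ forces $s\subseteq\dot S$ and $\dot\Phi(\one_s)=b$. Since $j(s)=j[s]$ and $j(b)=b$, the condition $j(q)$ forces
\[j[s]\subseteq j(\dot S)\qquad\text{and}\qquad j(\dot\Phi)(\one_{j[s]})=b=\psi(j[s]).\]
So does $q^*\leq j(q)$. Hence $(q^*,X,\psi)$ is a block in the sense of $M[\hat G]$, and therefore $(X,\psi)$ has a decomposition $c\in M[\hat G]$. But then $z\mapsto c(j(z))$ is a decomposition of $S\setminus\nu$ in $V[\hat G]=W[\hat G]$. This contradicts Claim \ref{stable}.
\end{proof}

Taking $\lam=\om$ and applying Corollary \ref{MP}, we obtain the result announced in the introduction.

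\begin{cor}\label{aleph2}
If the existence of a huge cardinal is consistent with ZFC, then so is $\mathrm{CH}+\Maz(\aleph_2,\om)$. In particular, it is then consistent that for every $\eps>0$, every $\eps$-filling family on $\aleph_2$ has an infinite homogeneous set.
\end{cor}

\begin{prob}
Does $P(\aleph_2,\om)$ fail in the constructible universe? What is its consistency strength?
\end{prob}

\section{Applications to Mazur's Lemma and Ces\`aro summability}\label{mazur}

A family $(x_\al)_{\al<\ka}$ in a Banach space $E$ is \emph{weakly null} if $\{\al\colon|x^*(x_\al)|\geq\delta\}$ is finite for all $x^*\in E^*$ and $\delta>0$. Such a family is bounded, by the uniform boundedness principle. Its \emph{arithmetic means} are the vectors $|s|^{-1}\sum_{\al\in s}x_\al$, where $s$ is finite and nonempty.

The following translation of problem DU is routine (compare \cite[Section 5]{DK}), but we include its proof.

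\begin{prop}\label{translation}
Let $\ka$ be uncountable. Then the following are equivalent:
\begin{itemize}
\item[(1)] $P(\ka,\om)$.
\item[(2)] Every weakly null family $(x_\al)_{\al<\ka}$ has arithmetic means of arbitrarily small norm.
\item[(3)] For every weakly null family $(x_\al)_{\al<\ka}$ there are distinct $\al_1,\al_2,\dots$ such that $\|x_{\al_1}+\dots+x_{\al_L}\|/L\to0$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume that $\|x_\al\|\leq1$ for all $\al$.

\smallskip
(1)$\to$(2): Suppose that all arithmetic means have norm at least $\eps>0$. Let $\mc F$ consist of the finite sets $F$ for which some $x^*$ in the dual unit ball satisfies $x^*(x_\al)\geq\eps/2$ for all $\al\in F$. A functional norming $\sum_{\al\in s}x_\al$ is at least $\eps/2$ on at least $\eps|s|/2$ of the summands, so $\mc F$ is $\eps/2$-filling. By (1) and weak$^*$ compactness, a single functional is at least $\eps/2$ on infinitely many $x_\al$. This is a contradiction.

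\smallskip
(2)$\to$(3): We may apply (2) after removing any countable set of indices. So for each $n\geq1$ there is an uncountable disjoint family $\mc A_n$ of nonempty finite sets $s$ with $\|\sum_{\al\in s}x_\al\|\leq|s|/n$. We may assume that all members of $\mc A_n$ have the same size $k_n$.

For $n=1,2,\dots$ in turn, choose $nk_{n+1}$ members of $\mc A_n$ disjoint from all sets chosen earlier. List the elements of the chosen sets, set by set, as $\al_1,\al_2,\dots$, and let $n(l)$ be the stage at which $\al_l$ was chosen. If $n(L)=n+1\geq2$, then $L\geq nk_{n+1}$. Hence
\[\bigg\|\sum_{l\leq L}x_{\al_l}\bigg\|\leq\sum_{l\leq L}\frac1{n(l)}+k_{n+1}\leq\sum_{l\leq L}\frac1{n(l)}+\frac Ln=o(L).\]

\smallskip
(3)$\to$(1): Let $\mc F$ be a $1/2$-filling family with no infinite homogeneous set, and consider the unit vectors in the completion of $(c_{00}(\ka),\Phi_{\mc F})$. Their arithmetic means have norm at least $1/2$. They form a weakly null family: if a functional of norm $1$ were at least $\delta$ on $e_\al$ for all $\al$ in an infinite set $A$, then $\co_{\mc F}(A)\geq\delta$, contrary to Theorem \ref{ptak}. So (3) fails.
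\end{proof}

\begin{cor}\label{banach}
If the existence of a huge cardinal is consistent, then so is the conjunction of the following statements about all Banach spaces $E$.
\begin{itemize}
\item[(a)] If all arithmetic means of a family $(x_\al)_{\al<\om_2}$ in $E$ have norm at least $\eps>0$, then some functional of norm $1$ is at least $\eps$ on $x_\al$ for infinitely many $\al$.
\item[(b)] Every weakly null family $(x_\al)_{\al<\om_2}$ in $E$ contains a sequence, with distinct indices, whose Ces\`aro means converge to $0$ in norm.
\item[(c)] Every weakly compact subset of $E$ of size at least $\aleph_2$ contains a sequence of distinct points whose Ces\`aro means converge in norm.
\end{itemize}
\end{cor}
\begin{proof}
Work in a model of $\mathrm{CH}+\Maz(\aleph_2,\om)$. For (a), apply $\Maz(\aleph_2,\om)$ to the seminorm $\Phi(w)=\|\sum_\al w_\al x_\al\|$. Then separate the convex hull of the resulting subfamily from the open ball of radius $\eps$. Part (b) follows from Proposition \ref{translation}.

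For (c), let $K$ be such a set. By the Amir--Lindenstrauss theorem (\cite{AL}), $K$ with its weak topology is homeomorphic to a pointwise compact subset of some $c_0(\Gamma)$. We identify $K$ with this subset. By CH and the $\Delta$-system lemma, there are distinct $x_\al\in K$, $\al<\om_2$, whose supports form a $\Delta$-system and which agree on its root. They converge pointwise along the cofinite filter, and the limit $x$ belongs to $K$ by compactness. Back in $E$, this says that $(x_\al-x)_{\al<\om_2}$ is weakly null. Now apply (b).
\end{proof}

The unit vectors of the Schreier space show that all three statements fail for countable families.

\section{Random reals and the continuum}\label{random}

We now move the result to models in which CH fails. The argument passes to expected values, so it is convenient that Theorem \ref{main} applies to all seminorms.

\begin{prop}\label{preserve}
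Assume $\Maz(\ka,\lam)$, where $\lam$ is regular. Then every measure algebra forces that for each $\eps$-filling family $\mc F$ on $\ka$, where $\eps>0$ is rational, there is $B\in[\ka]^\lam$ with $\co_{\mc F}(B)\geq\eps/2$.
\end{prop}
\begin{proof}
We may restrict the algebra to any condition and normalize the measure. So it is enough to take a name $\dot{\mc F}$ for an $\eps$-filling family and find one condition forcing the conclusion.

For $x\in c_{00}(\ka)$, let $h_x\in L_\infty$ be the simple function representing the name $\Phi_{\dot{\mc F}}(x)$. Then $\Psi(x)=\int h_x$ is a seminorm with $\av_\Psi(\ka)\geq\eps$. Choose $A\in[\ka]^\lam$ with $\co_\Psi(A)\geq\eps$. Let $\mc G$ be the set of all families $(g_\al)_{\al\in A}$ in $L_\infty$ such that $0\leq g_\al\leq1$ and
\[\sum_\al w_\al g_\al\leq h_w\quad\text{for every }w\in\mf M(A).\]
This set is convex, and it is compact in the product of the weak$^*$ topologies.

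Given $w\in\mf M(A)$, take a name $\dot F$ for a member of $\dot{\mc F}$ of maximal $w$-measure, and let $g_\al$ be the characteristic function of the event $\al\in\dot F$. Then $(g_\al)\in\mc G$ and $\sum_\al w_\al\int g_\al=\Psi(w)\geq\eps$. By the minimax theorem, for each finite $s\subseteq A$ some member of $\mc G$ satisfies $\int g_\al\geq\eps$ for all $\al\in s$. By compactness, some member of $\mc G$ satisfies this for all $\al\in A$. Fix such a member.

The events $b_\al=\{g_\al\geq\eps/2\}$ have measure at least $\eps/2$. Enumerate $A$ as $\{\al_\eta\colon\eta<\lam\}$. Then $b=\inf_{\xi<\lam}\sup_{\eta\geq\xi}b_{\al_\eta}$ also has measure at least $\eps/2$. It forces that the set $B$ of those $\al$ for which $b_\al$ is in the generic filter has size $\lam$.

If $w\in\mf M(B)$ has rational values, then $w$ is in the ground model, and $h_w\geq\eps/2$ on the intersection of the events $b_\al$ with $w_\al>0$. This intersection is in the generic filter, so $\Phi_{\mc F}(w)\geq\eps/2$. By continuity, $\co_{\mc F}(B)\geq\eps/2$.
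\end{proof}

\begin{cor}\label{continuum}
Assume that the existence of a huge cardinal is consistent. Then
\begin{itemize}
\item[(a)] $P(\mf c,\om)$ is consistent with $\mf c=\aleph_2$;
\item[(b)] $P(\aleph_3,\aleph_1)$ is independent of ZFC.
\end{itemize}
\end{cor}
\begin{proof}
(a): Add $\aleph_2$ random reals to the model of Corollary \ref{aleph2}. Then $\mf c=\aleph_2$, and $P(\aleph_2,\om)$ follows from Proposition \ref{preserve} and Theorem \ref{ptak}.

\smallskip
(b): Apply Theorem \ref{main} with $\lam=\om_1$, and then force with the measure algebra of $2^{\om_2}$. In the extension, $2^{\om_1}$ is not a union of $\aleph_1$ null sets. This is equivalent to $\aleph_1$ being a precaliber of measure algebras (see \cite{DP04} and \cite[\S525, \S552]{MT}). So $P(\aleph_3,\aleph_1)$ follows from Proposition \ref{preserve} and Fact \ref{ptak2}.

The consistency of the negation is a standard variant of \cite[1C]{DU}. Add $\aleph_3$ Cohen reals. The $\al$th of them codes a closed set $K_\al\subseteq2^\om$ of measure greater than $1/2$ which contains no real from the model generated by the other Cohen reals. Each real depends on countably many coordinates, so it belongs to only countably many $K_\al$. Thus $\{F\in[\om_3]^{<\om}\colon\bigcap_{\al\in F}K_\al\neq\emptyset\}$ is $1/2$-filling and has no uncountable homogeneous set.
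\end{proof}

\begin{rem}
Let $f\colon\om\to\om$ satisfy $f(n)\leq n$ and $f(n)/n\to0$. By \cite[Proposition 4B]{DU}, there is a hereditary family on $\mf c$ with no infinite homogeneous set which contains $f(n)$ points of every $n$-element set. So in the model of Corollary \ref{continuum}(a), linear density is the exact threshold for the existence of infinite homogeneous sets on $\aleph_2$.
\end{rem}

\begin{prob}
Is $P(\aleph_2,\aleph_1)$ consistent?
\end{prob}

\end{document}
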